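\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usetikzlibrary{cd}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cMa}{c_{\mathrm{Ma}}}
\newcommand{\cMaT}{c_{\mathrm{Ma}}^{T}}

\begin{document}

\title[Mather classes of cominuscule Schubert varieties]{A short proof of the
formulae for Mather classes of cominuscule Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mihalcea and Singh calculated the torus equivariant Mather classes of the
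Schubert varieties in a cominuscule space $G/P$, and of their preimages in any
flag manifold $G/Q$ over it. We obtain both formulae from one short calculation.
The conormal space is the birational image of the zero scheme of a regular
section, so its class is the push-forward of a top Chern class. The proof uses
no Segre classes, Nash blowups, Euler obstructions or Riemann-Roch theorems. It
also applies to some Schubert varieties in flag manifolds which are not
cominuscule.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Let a torus $T$ act on a nonsingular projective variety $X$, and consider a
$T$-stable closed subvariety $Y$. The conormal bundle of any nonsingular dense
open subset of $Y$ has the same closure in $T^*(X)$, called the conormal space
$T^*_Y(X)$. Make $\C^*$ scale the fibres of $T^*(X)$ with weight $-\hbar$, and
write $\iota$ for the zero section. As in \cite{MS}, the equivariant Mather class
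of $Y$ is
\begin{equation}\label{E:def}
\cMaT(Y):=(-1)^{\dim Y}\bigl(\iota^*[T^*_Y(X)]_{T\times\C^*}\bigr)_{\hbar=1}
\ \in A_*^T(X).
\end{equation}
The trivial torus gives the ordinary Mather class $\cMa(Y)$. These are the
classes of MacPherson \cite{macpherson} and Ohmoto \cite{ohmoto}; see
Remark~\ref{rmk:nash}.

Our concern is the case of Schubert varieties. Take a connected semisimple group
$G$, with maximal torus, Borel subgroup and parabolic subgroup
$T\subset B\subset P$, and let $\pi:G/B\to G/P$ be the projection. Write $W^P$
for the set of Weyl group elements $w$ which are shortest in their coset $wW_P$.
Such an element has Schubert varieties $X_w^B=\overline{BwB/B}$ and
$X_w^P=\overline{BwP/P}$, and an inversion set $I(w)$, formed by the roots
$\alpha>0$ with $w(\alpha)<0$. When $G/P$ is cominuscule, the subspace
\[
T_w:=\bigoplus_{\alpha\in I(w)}\fg_{-\alpha}\ \subset\ \fg/\fp
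\]
is stable under $B$ (Lemma~\ref{lemma:Tw}), and it defines a vector bundle
$\cT_w:=G\times^B T_w$ on $G/B$. For a weight $\lambda$, put
$\cL_\lambda:=G\times^B\C_\lambda$.

The purpose of this note is to give a short proof of the main theorem of
\cite{MS}.

\begin{theorem}[Mihalcea and Singh]\label{thm:main}
Assume that $G/P$ is cominuscule, and take $w\in W^P$.
\begin{enumerate}[label=(\alph*)]
\item In $A_*(G/P)$ we have
\[
\cMa(X_w^P)=\pi_*\bigl(c(\cT_w)\cap[X_w^B]\bigr)
=\pi_*\Bigl(\prod_{\alpha\in I(w)}c(\cL_{-\alpha})\cap[X_w^B]\Bigr).
\]
\item For every parabolic subgroup $Q\subset P$, the projection
$\pi_Q:G/Q\to G/P$ and its relative tangent bundle $T_{\pi_Q}$ satisfy
\[
\cMa(\pi_Q^{-1}(X_w^P))=c(T_{\pi_Q})\cap\pi_Q^*\,\cMa(X_w^P).
\]
\item Both statements remain true for the $T$-equivariant classes.
\end{enumerate}
\end{theorem}

The idea is the following. After a birational base change, the tangent spaces
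along a dense open subset of $\pi_Q^{-1}(X_w^P)$ extend to a vector bundle $E$. A
covector is conormal when it vanishes on $E$. This condition is the vanishing of
a regular section of $E^*$, so the class of the conormal space comes from the top
Chern class of $E^*$. At $\hbar=1$ that class is $\pm c(E)$. The result is a
single identity, \eqref{E:main} below, which contains all three parts of the
theorem.

In \cite{MS}, parts (a) and (b) are proved separately. For (a), the class
\eqref{E:def} is converted into a Segre class using the shadows of \cite{AMSS}.
A birational invariance property is then proved for Segre classes of cones, and
applied to a map from Singh's resolution of the conormal space \cite{singh}.
A shorter route to (a), also indicated in \cite{MS}, starts from the theorem of
Richmond, Slofstra and Woo \cite[Thm.~2.1]{RSW} that the Nash blowup of $X_w^P$
is a Schubert variety. One then identifies the tautological bundle, lifts it to
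$X_w^B$, and returns to \eqref{E:def} by a theorem of Sabbah \cite{sabbah,AMSS}.
Either route must be followed by a proof of (b). Two are given in \cite{MS}: one
by local Euler obstructions and Yokura's Verdier-Riemann-Roch theorem
\cite{yokura}, and one by a further calculation with conormal spaces. None of
these results is used here. We need two lemmas, each with a proof of a few lines,
and the first of them has Sabbah's theorem as a special case.

The individual ingredients are known; our contribution is to show that they
suffice, for all parts at once. The $B$-stability of $T_w$ is due to Singh
\cite[Lemma~2.1]{singh} and to Richmond, Slofstra and Woo \cite[\S2]{RSW}. Our
Lemma~\ref{lemma:Tw} is dual to \cite[Lemmas~2.1 and 2.2]{singh}, and it uses
essentially the same argument with roots. For $Q=P$, our zero scheme is Singh's
vector bundle over $X_w^B$. Calculating a class as the push-forward of a top
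Chern class is the method of Kempf and Laksov \cite{kempf.laksov}; Knutson and
Shimozono \cite{knutson.shimozono} treat the case of homogeneous bundles. For the
definition by Nash blowups, the statement of Lemma~\ref{lemma:key} is standard;
cf.~\cite[Ex.~4.2.9]{fulton}. Top Chern classes also occur in \cite{MS}: that of
$T_{\pi_Q}^*$ in the second proof of (b), and that of $\cT_w^*$ in \S8, in a
formula deduced from (a). We prove the latter formula first. A different approach
to Mather classes, through small resolutions, is taken by Jones \cite{jones} and
Jeon \cite{jeon}.

All varieties are complex, reduced and irreducible. We use the Chow groups of
\cite{fulton} and the equivariant Chow groups of \cite{edidin.graham}.

\section{Conormal spaces and top Chern classes}\label{sec:conormal}
Besides the projection, flat pull back and Whitney formulae for Chern classes
\cite[Thm.~3.2]{fulton}, we need three facts from intersection theory. They hold
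equivariantly, by applying them to the mixed spaces of \cite[\S2]{edidin.graham}.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:square} In a fibre square, proper push-forward commutes with flat
pull back \cite[Prop.~1.7]{fulton}.
\item\label{F:zero} If $q$ is the projection of a vector bundle and $\iota$ is
its zero section, then $q^*$ is an isomorphism with inverse $\iota^*$
\cite[\S3.3]{fulton}.
\item\label{F:section} If a section of a rank $d$ bundle $F$ on a variety $V$ is
regular, i.e.\ locally given by a regular sequence, then its zero scheme has
class $c_d(F)\cap[V]$ \cite[Prop.~14.1]{fulton}.
\end{enumerate}
Let $Y\subset X$ be as in \eqref{E:def}.

\begin{lemma}\label{lemma:key}
Let $p:Z\to X$ be a proper equivariant morphism of $T$-varieties, and let
$E\subset p^*T(X)$ be a $T$-stable subbundle. Assume that $p$ maps a dense open
set $Z^\circ\subset Z$ isomorphically onto a nonsingular open set
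$Y^\circ\subset Y$, and that $E_z=T_{p(z)}(Y^\circ)$ for all $z\in Z^\circ$. Then
\[
\cMaT(Y)=p_*\bigl(c^T(E)\cap[Z]\bigr).
\]
\end{lemma}

\begin{proof}
Put $d=\dim Y=\operatorname{rank}E$, and form the fibre square
\[
\begin{tikzcd}
p^*T^*(X)\arrow[r,"p'"]\arrow[d,"q'"] & T^*(X)\arrow[d,"q"]\\
Z\arrow[r,"p"] & X.
\end{tikzcd}
\]
Restriction of covectors to $E$ is a $T\times\C^*$-equivariant section of
$(q')^*E^*$, where $\C^*$ scales $E^*$ with weight $-\hbar$. In a local frame of
$p^*T(X)$ extending a frame of $E$, the components of this section are $d$ of the
fibre coordinates of $p^*T^*(X)$. Hence the section is regular, and its zero
scheme is the subbundle $E^\perp$, which is a variety. Over $Z^\circ$, the proper
map $p'$ identifies $E^\perp$ with the conormal bundle of $Y^\circ$, so it maps
$E^\perp$ birationally onto $T^*_Y(X)$. By \ref{F:section} and \ref{F:square}, we
have $T\times\C^*$-equivariantly
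\[
[T^*_Y(X)]=p'_*[E^\perp]=p'_*(q')^*\bigl(c_d(E^*)\cap[Z]\bigr)
=q^*p_*\bigl(c_d(E^*)\cap[Z]\bigr).
\]
Thus $\iota^*[T^*_Y(X)]=p_*(c_d(E^*)\cap[Z])$ by \ref{F:zero}. If
$a_1,\dots,a_d$ are the $T$-equivariant Chern roots of $E$, then
$c_d(E^*)=\prod_i(-\hbar-a_i)$, and at $\hbar=1$ this is $(-1)^dc^T(E)$.
\end{proof}

\begin{remark}\label{rmk:nash}
The Nash blowup of $Y$ and its tautological bundle satisfy the hypotheses by
construction. For this pair, $p_*(c^T(E)\cap[Z])$ is the definition of the Mather
class in \cite{macpherson} and \cite[\S5]{ohmoto}, pushed forward to $X$. So the
lemma recovers the equivalence of that definition with \eqref{E:def}
\cite{sabbah,AMSS}, and Theorem~\ref{thm:main} will be proved for both.
\end{remark}

\section{Tangent spaces of Schubert cells}\label{sec:cells}
\subsection{Preliminaries}
The facts in this subsection are standard; see e.g.\ \cite{kumar}. Gothic letters
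denote Lie algebras. Define the \emph{degree} of a root to be the sum of its
coefficients on those simple roots which are not roots of the Levi subgroup of
$P$. As a $T$-module, $\fg/\fp$ is the direct sum of the root spaces
$\fg_{-\alpha}$ with $\deg\alpha>0$, and
\[
\pi^*T(G/P)=G\times^B\fg/\fp.
\]
An element $w\in W^P$ sends positive roots of degree $0$ to positive roots, and
$\pi$ restricts to an isomorphism of Schubert cells $BwB/B\to BwP/P$.

To say that $G/P$ is cominuscule means that $P$ is maximal and that no root has
degree greater than $1$. In that case every $w\in W^P$ satisfies
\begin{equation}\label{E:deg}
\deg\alpha=1\quad\text{for all }\alpha\in I(w).
\end{equation}
This is the only consequence of the cominuscule hypothesis that we use.

\subsection{The tangent bundle of the cell}
The next lemma shows that this bundle extends over $X_w^B$.

\begin{lemma}\label{lemma:Tw}
Let $w\in W^P$ satisfy \eqref{E:deg}. Then $T_w$ is a $B$-submodule of $\fg/\fp$,
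so that $\cT_w$ is a subbundle of $\pi^*T(G/P)$. Its fibre at any $z\in BwB/B$ is
the tangent space of $BwP/P$ at $\pi(z)$.
\end{lemma}

\begin{proof}
Let $\alpha\in I(w)$ and let $\beta$ be a positive root. The bracket
$[\fg_\beta,\fg_{-\alpha}]$ vanishes in $\fg/\fp$ unless $\alpha-\beta$ is a root
of positive degree. If it is, then $\deg\beta=0$ by \eqref{E:deg}, so
$w(\beta)>0$ and $w(\alpha-\beta)=w(\alpha)-w(\beta)<0$; that is,
$\alpha-\beta\in I(w)$. Hence $T_w$ is stable under $\mathfrak b$, and therefore
under $B$.

By $B$-equivariance it suffices to check the last claim at $z=wB$. Translation by
$w^{-1}$ turns $BwP/P$ into the orbit of $w^{-1}Bw$ through $1.P$. The tangent
space of this orbit is the image in $\fg/\fp$ of
$\operatorname{Ad}(w^{-1})\mathfrak b
=\mathfrak t\oplus\bigoplus_{w(\alpha)<0}\fg_{-\alpha}$, which is $T_w$.
\end{proof}

\section{Mather classes of Schubert varieties and of their pull backs}
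\label{sec:proof}
\subsection{The calculation}
We treat all $Q\subset P$ together, including $Q=P$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $Y=\pi_Q^{-1}(X_w^P)$ and $Y^\circ=\pi_Q^{-1}(BwP/P)$, and form the fibre
square
\[
\begin{tikzcd}
Z\arrow[r,"p"]\arrow[d,"f"] & G/Q\arrow[d,"\pi_Q"]\\
X_w^B\arrow[r,"\pi"] & G/P.
\end{tikzcd}
\]
Since $\pi_Q$ is a locally trivial fibration with fibre $P/Q$, both $Y$ and $Z$
are varieties, and $Y^\circ$ is nonsingular. By base change, $p$ is proper and
maps $Z^\circ:=f^{-1}(BwB/B)$ isomorphically onto $Y^\circ$. Let $E$ be the
preimage of $f^*\cT_w$ under the surjection
$d\pi_Q:p^*T(G/Q)\to f^*\pi^*T(G/P)$. It is a $T$-stable subbundle, and it sits
in an exact sequence
\[
0\longrightarrow p^*T_{\pi_Q}\longrightarrow E\longrightarrow f^*\cT_w
\longrightarrow0.
\]
The tangent spaces of $Y^\circ$ are the preimages under $d\pi_Q$ of those of
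$BwP/P$. By Lemma~\ref{lemma:Tw}, they are the fibres of $E$ over $Z^\circ$. So
Lemma~\ref{lemma:key} applies. The Whitney and projection formulae, followed by
\ref{F:square}, give
\begin{equation}\label{E:main}
\begin{split}
\cMaT(Y)=p_*\bigl(c^T(E)\cap[Z]\bigr)
&=c^T(T_{\pi_Q})\cap p_*f^*\bigl(c^T(\cT_w)\cap[X_w^B]\bigr)\\
&=c^T(T_{\pi_Q})\cap\pi_Q^*\pi_*\bigl(c^T(\cT_w)\cap[X_w^B]\bigr).
\end{split}
\end{equation}
For $Q=P$ this is the first equality of (a), in equivariant form. Substituting it
back into \eqref{E:main} gives the equivariant form of (b). Finally, $B$ is
connected and solvable, so $T_w$ has a filtration by $B$-submodules with
quotients $\C_{-\alpha}$, $\alpha\in I(w)$. Hence
$c^T(\cT_w)=\prod_{\alpha\in I(w)}c^T(\cL_{-\alpha})$. This proves (c), and
forgetting the action of $T$ gives (a) and (b).
\end{proof}

\subsection{Other flag manifolds}
Since only \eqref{E:deg} was used, we have also proved the following.

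\begin{corollary}\label{cor:general}
The conclusions of Theorem~\ref{thm:main} hold for any parabolic subgroup
$P\supset B$ and any $w\in W^P$ whose inversions all have degree $1$.
\end{corollary}

These $w$ are Peterson's $\lambda$-minuscule elements for the dual root system,
where $\lambda$ is the coweight defining the degree; see \cite[\S5]{stembridge}.
In the two examples below, we evaluate the product in (a) by the Chevalley
formula
\[
c_1(\cL_{-\mu})\cap[X_v^B]=\sum\langle\mu,\beta^\vee\rangle[X_{vs_\beta}^B],
\]
in which $\beta$ runs over the positive roots with $\ell(vs_\beta)=\ell(v)-1$.

\begin{example}
Take $G$ of type $D_4$, and let $P$ be the maximal parabolic subgroup for the
trivalent node $\alpha_2$. Then $G/P=\mathrm{OG}(2,8)$ is not cominuscule. The
inversions of $w=s_1s_3s_4s_2$ are $\alpha_2$ and $\alpha_2+\alpha_i$ for
$i=1,3,4$, so Corollary~\ref{cor:general} applies. Indexing Schubert varieties in
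$G/P$ by reduced words, we find
\[
\begin{split}
\cMa(X_{1342})={}&[X_{1342}]+3\bigl([X_{132}]+[X_{142}]+[X_{342}]\bigr)\\
&+8\bigl([X_{12}]+[X_{32}]+[X_{42}]\bigr)+20[X_2]+10[X_{id}].
\end{split}
\]
\end{example}

\begin{example}
Condition \eqref{E:deg} cannot simply be dropped. For $G=\mathrm{SL}_3$, $P=B$
and $w=s_1s_2$, the inversions are $\alpha_2$ and $\alpha_1+\alpha_2$, and the
second has degree $2$. The coefficient of the point class in the product in (a)
is $3$. But $X_w^B$ is a nonsingular surface with Euler characteristic $4$, so
the coefficient in its Mather class is $4$.
\end{example}

\end{document}
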